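\documentclass[10pt, a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\hl}{\hat\lambda}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\rank}{rk}

\title{A short proof of rapid mixing for subset Glauber dynamics on graphs of bounded tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bordewich and Kang used canonical paths to prove that Glauber dynamics on edge
subsets, under any $\lambda$-multiplicative weighting, mixes in polynomial time
on graphs of bounded tree-width. We reprove their theorem by cutting the graph in
two and comparing the chain with a pair of independent chains, one on each side.
The argument rests on two elementary lemmas, needs neither canonical paths nor
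linear-width, and gives a smaller exponent. It also applies to vertex subsets.

Keywords: Markov chain Monte Carlo, subset expansion, tree-width, spectral gap,
product chains, random cluster model.
\end{abstract}

\section{Introduction}

We give a short proof of a theorem of Bordewich and Kang~\cite{BK11} about a
Markov chain that samples spanning subgraphs. The theorem says that the chain
mixes rapidly if the host graph has bounded tree-width and the weights nearly
factorise across small vertex cuts.

The weights come from graph polynomials with an {\em edge subset expansion}
\begin{align*}
\mathcal{P}(G) = \sum_{S\subseteq E} w((V,S)),
\end{align*}
where $G=(V,E)$ and $w$ is a positive function on graphs. A good example to keep
in mind is the random cluster model, in which
\begin{align}\label{eqn:RC}
w((V,S)) = q^{\kappa(S)}\mu^{|S|}
\end{align}
for parameters $q,\mu>0$, with $\kappa(S)$ counting the components of $(V,S)$. Up
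to a change of variables and a simple factor, $\mathcal{P}$ is then the Tutte
polynomial. The chain adds or removes one edge at a time, and at equilibrium each
$S$ has probability proportional to its weight.

Ge and \v{S}tefankovi\v{c}~\cite{GS} proved rapid mixing for the
weighting~\eqref{eqn:RC} on graphs of bounded tree-width, and for their
adjacency-rank polynomial on trees. Bordewich and Kang isolated a condition
behind both results, {\em $\lambda$-multiplicativity}, and proved the general
theorem; they later treated hypergraphs and matroids as well~\cite{BK14}. Their
proof, the only one we know of, first converts tree-width into an edge ordering
of logarithmic linear-width, by way of path-width. It then routes a canonical
path between each pair of states, encodes the paths through a given transition by
complementary states, compares the weights of the four states involved, and
appeals to Sinclair's congestion theorem.

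Our proof replaces these steps by one observation. If $G$ is cut into two pieces
that share $k$ vertices, then $\lambda$-multiplicativity says precisely that the
weighting is within a factor $\lambda^{\pm k}$ of a product. Up to the square of
that factor, the spectral gap for $G$ is therefore at least that for the worse of
the two pieces. After $O(\log n)$ balanced cuts, only a single edge is left.

The tools are classical. The comparison of nearby measures is the perturbation
principle of Holley and Stroock~\cite{HS}, the spectrum of a product chain is
textbook material~\cite{LP}, and balanced cuts in tree decompositions go back to
Robertson and Seymour~\cite{RS}. Recursions of this kind are also familiar for
spin systems. Berger, Kenyon, Mossel and Peres~\cite{BKMP} used one on regular
trees. The closest precedent we know is due to Mossel and Sly~\cite{MS}, who
treat the Ising model on a tree by deleting the edges at the root and comparing
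with the resulting product chain. For spin systems on graphs of bounded
tree-width, Heinrich~\cite{Hei}, Eppstein and Frishberg~\cite{EF} and
Chen~\cite{Chen} recurse on separators, using respectively projection and
restriction, multicommodity flows, and block factorisation of variance. These
last three arguments condition on the spins of a separator, which makes the two
sides independent. Subset weightings have no such Markov property in general. Our
contribution is to notice that they need no conditioning at all: once the shared
vertices are duplicated, each side is a smaller instance of the same problem,
with no boundary condition.

\medskip

Section~\ref{sec:definitions} fixes the terminology, and
Section~\ref{sec:results} states the theorem together with some consequences.
The whole proof is in Section~\ref{sec:proof}. Section~\ref{sec:vertex} carries
the argument over to vertex subsets.

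\section{Definitions}\label{sec:definitions}

Graphs are finite and simple. We write $\log$ for the logarithm to base~$2$ and
$\ln$ for the natural logarithm. A {\em tree decomposition} of $G$ is a tree
whose nodes carry sets of vertices, called {\em bags}, such that each edge of $G$
lies within some bag and the bags containing any given vertex form a non-empty
subtree. The {\em tree-width} $\tw(G)$ is the least $k$ for which there is a tree
decomposition with all bags of size at most $k+1$. We use the standard facts that
tree-width does not increase on passing to a subgraph, and that a graph on $n$
vertices has at most $\tw(G)\,n$ edges.

\subsection{$\lambda$-multiplicative weight functions}

A {\em separation} of $G$ is a pair $(G_1,G_2)$ of edge-disjoint subgraphs, its
{\em sides}, whose union is $G$. Its {\em order} is the number of vertices common
to both sides. Fix $\lambda>0$ and put $\hl=\max\{\lambda,1/\lambda\}$. A
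positive graph function $w$ is {\em $\lambda$-multiplicative} if, for every graph
$G$ and every separation $(G_1,G_2)$ of $G$ of order $k$,
\begin{align}\label{eqn:mult}
\hl^{-k} \le \frac{w(G_1)\,w(G_2)}{w(G)} \le \hl^{k}.
\end{align}
This is the definition in~\cite{BK11}, where the sides are written
$(V_1\cup K,E_1)$ and $(V_2\cup K,E_2)$.

The function $w$ is fixed throughout, and so is a number $\beta$ with
$1/\beta\le w(K_2)\le\beta$. We allow $w$ to depend on edge labels, as it does
for the multivariate Tutte polynomial; in that case these bounds should hold for
every labelled copy of $K_2$.

\subsection{Examples of valid polynomials}

The disjoint union of the sides of a separation of order $k$ arises from $G$ by
splitting $k$ vertices in two. One such split changes the number of components by
at most~$1$, and the $\mathbb{F}_2$-rank $\rank_2$ of the adjacency matrix by at
most~$2$. Hence the weighting~\eqref{eqn:RC} is $q$-multiplicative, and the
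adjacency-rank weighting
\begin{align}\label{eqn:R2}
w((V,S)) = q^{\rank_2(S)}\mu^{|S|}
\end{align}
is $q^2$-multiplicative. These examples are from~\cite[Subsection~2.2]{BK11},
which also covers the multivariate Tutte polynomial and the $U$-polynomial.

\subsection{Glauber dynamics for edge subsets}

Let $G=(V,E)$ have $m\ge1$ edges, and put $w_G(S)=w((V,S))$ for $S\subseteq E$.
Write $S\oplus e$ for the symmetric difference of $S$ and $\{e\}$. From a state
$S\subseteq E$, the {\em single bond flip chain} chooses $e\in E$ uniformly and
moves to $S\oplus e$ with probability
\begin{align*}
\tfrac12\min\{1,\,w_G(S\oplus e)/w_G(S)\};
\end{align*}
otherwise it stays at $S$. The chain is irreducible, and it is reversible with
respect to the distribution $\pi$ proportional to $w_G$. Its {\em mixing time}
$\tau(\eps)$ is the least $t$ such that, from every initial state, the
distribution after $t$ steps is within $\eps$ of $\pi$ in total variation. As
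usual, we take $0<\eps\le1/2$.

\section{Results}\label{sec:results}

We prove the theorem of Bordewich and Kang in the following form.

\begin{theorem}\label{thm:main}
Let $G$ have $n$ vertices and $m\ge1$ edges, and let $w$ be
$\lambda$-multiplicative. Then the single bond flip chain on $G$ has
\begin{align}\label{eqn:new}
\tau(\eps) = O\left(m^2\,(6n)^{3.42(\tw(G)+1)|\log\lambda|}\log(1/\eps)\right),
\end{align}
and consequently
\begin{align}\label{eqn:old}
\tau(\eps) = O\left(n^{4+4(\tw(G)+1)|\log\lambda|}\log(1/\eps)\right).
\end{align}
The implied constants depend only on $\lambda$ and $\beta$.
\end{theorem}

The bound~\eqref{eqn:old} is Theorem~1 of~\cite{BK11}. The base of the logarithm
in the exponent is left implicit there. It is~$2$, as here, because that exponent
is obtained from the estimate $(\tw(G)+1)(\lfloor\log_2 n\rfloor+1)+1$ on
linear-width.

Our constants do not depend on the tree-width. When the tree-width is bounded we
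have $m=O(n)$, so~\eqref{eqn:new} lowers both terms of the exponent
in~\eqref{eqn:old}. For the two examples above, this reads as follows.

\begin{corollary}
Fix $q,\mu>0$, and let $G$ range over $n$-vertex graphs of bounded tree-width.
\begin{enumerate}
\item Under the random cluster weighting~\eqref{eqn:RC},
\begin{align*}
\tau(\eps)=O\left(n^{2+3.42(\tw(G)+1)|\log q|}\log(1/\eps)\right).
\end{align*}
\item Under the adjacency-rank weighting~\eqref{eqn:R2},
\begin{align*}
\tau(\eps)=O\left(n^{2+6.84(\tw(G)+1)|\log q|}\log(1/\eps)\right).
\end{align*}
\end{enumerate}
\end{corollary}

\section{Proofs}\label{sec:proof}

The plan is to bound the spectral gap. Lemma~\ref{lem:gap} shows that a cut of
small order costs little, Lemma~\ref{lem:cut} supplies a balanced cut of small
order, and we apply the two until one edge remains.

It is convenient to run each edge at unit rate. For a non-empty finite set $E$
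and a positive function $u$ on its subsets, define an operator on functions
$f\colon 2^E\to\mathbb{R}$ by
\begin{align*}
(L_uf)(S)=\sum_{e\in E}\min\left\{1,\frac{u(S\oplus e)}{u(S)}\right\}
\bigl(f(S)-f(S\oplus e)\bigr).
\end{align*}
It is self-adjoint for the inner product $\sum_S u(S)f(S)g(S)$, and its quadratic
form is the numerator below. So it is positive semidefinite, its kernel consists
of the constants, and its least positive eigenvalue is the Rayleigh quotient
\begin{align}\label{eqn:rayleigh}
\gamma(u)=\min_{f\text{ non-constant}}
\frac{\sum_{S\sim S'}\min\{u(S),u(S')\}\,(f(S)-f(S'))^2}
{\min_{c\in\mathbb{R}}\sum_S u(S)\,(f(S)-c)^2}.
\end{align}
Here $S\sim S'$ runs over unordered pairs of sets that differ in one element. If
$|E|=1$, then $L_u$ is a singular $2\times2$ matrix with trace at least~$1$, so
$\gamma(u)\ge1$.

Write $\gamma(G)=\gamma(w_G)$. The single bond flip chain has transition matrix
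$I-L_{w_G}/(2m)$. Its spectral gap is thus $\gamma(G)/(2m)$, and its eigenvalues
are non-negative because it is lazy. The basic spectral bound for reversible
chains~\cite[Theorem~12.4]{LP} therefore gives
\begin{align}\label{eqn:mix}
\tau(\eps)\le\left\lceil\frac{2m}{\gamma(G)}\,
\ln\frac{1}{\eps\,\pi_{\min}}\right\rceil,
\qquad\text{where }\pi_{\min}=\min_S\pi(S).
\end{align}
This is the only result on Markov chains that we quote. It reduces our task to
the following estimate.

\begin{theorem}\label{thm:gap}
Let $G$ have $n$ vertices and at least one edge, and put $b=\tw(G)+1$. If $w$ is
$\lambda$-multiplicative, then $\gamma(G)\ge\hl^{-2b(\log_{3/2}n+4)}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $e\notin S$, the graph $(V,S\cup\{e\})$ has a separation of order~$2$ into
$(V,S)$ and the copy of $K_2$ formed by $e$. By~\eqref{eqn:mult}, one flip
therefore changes the weight by a factor of at most $\beta\hl^2$. Any two of the
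$2^m$ states are at most $m$ flips apart, so $\pi_{\min}\ge(2\beta\hl^2)^{-m}$.
Since $(3/2)^4<6$ and $2/\log(3/2)<3.42$, Theorem~\ref{thm:gap} gives
$1/\gamma(G)\le(6n)^{3.42b|\log\lambda|}$. Inserting both estimates
in~\eqref{eqn:mix} yields~\eqref{eqn:new}.

For~\eqref{eqn:old}, note that $m\le n^2$, and that $(6n)^{3.42}\le n^4$ once
$n\ge2^{16}$. The finitely many smaller $n$, for which $b\le n$ is bounded too,
affect only the constant.
\end{proof}

We turn to the two lemmas.

\begin{lemma}\label{lem:gap}
Let $E$ be partitioned into non-empty sets $E_1$ and $E_2$, and let $u,u_1,u_2$
be positive functions on the subsets of $E,E_1,E_2$, respectively. If
\begin{align*}
a^{-1}\le\frac{u_1(S\cap E_1)\,u_2(S\cap E_2)}{u(S)}\le a
\qquad\text{for all }S\subseteq E,
\end{align*}
then $\gamma(u)\ge a^{-2}\min\{\gamma(u_1),\gamma(u_2)\}$.
\end{lemma}

\begin{proof}
Put $v(S)=u_1(S\cap E_1)\,u_2(S\cap E_2)$. In~\eqref{eqn:rayleigh}, the numerator
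for $u$ is at least $1/a$ times that for $v$, and the denominator for $u$ is at
most $a$ times that for $v$. Hence $\gamma(u)\ge a^{-2}\gamma(v)$.

In the ratio $v(S\oplus e)/v(S)$, the factor from the part not containing $e$
cancels, so $L_v=L_{u_1}\otimes I+I\otimes L_{u_2}$. The eigenvalues of $L_v$ are
thus the sums of an eigenvalue of $L_{u_1}$ and an eigenvalue of $L_{u_2}$. The
least positive such sum is $\min\{\gamma(u_1),\gamma(u_2)\}$.
\end{proof}

\begin{lemma}\label{lem:cut}
A graph with $m\ge2$ edges and tree-width less than $b$ has a separation of order
at most $\min\{b,m\}$ in which each side has between $m/3$ and $2m/3$ edges.
\end{lemma}

\begin{proof}
Take a rooted tree decomposition with bags of size at most $b$. For each edge
$e$, hang a new leaf with bag $e$ from a node whose bag contains $e$. By
replacing nodes with binary trees of copies of themselves, we may assume that no
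node has more than two children. The {\em load} of a node is the number of new
leaves in its subtree.

Walk down from the root, always to a child of greatest load, and stop at the
first node $t$ of load at most $2m/3$. Such a node is reached because leaves have
load at most~$1$. Each step at most halves the load, so $t$ has load more than
$m/3$.

Let $E_1$ consist of the edges whose leaves lie in the subtree of $t$, and $E_2$
of the other edges. Let the $i$th side consist of the edges of $E_i$ and their
ends, with any isolated vertices added to the first side. A vertex common to both
sides occurs in bags both inside and outside the subtree of $t$, so it lies in
the bag of $t$. There are thus at most $b$ common vertices. There are also at
most $m$, since each has degree at least~$2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $m$ be the number of edges of $G$, and put $H_0=G$. As long as $H_j$ has at
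least two edges, separate it by Lemma~\ref{lem:cut}, let $k_j$ be the order of
the separation, and let $H_{j+1}$ be a side with the smaller value of $\gamma$.

Deleting edges from the two sides gives a separation of order $k_j$ of any
spanning subgraph of $H_j$. So~\eqref{eqn:mult} is exactly the hypothesis of
Lemma~\ref{lem:gap} for the weightings of $H_j$ and its sides, with
$a=\hl^{k_j}$. Thus
\begin{align*}
\gamma(H_j)\ge\hl^{-2k_j}\,\gamma(H_{j+1}).
\end{align*}
The process ends at a graph with one edge, for which $\gamma\ge1$. Hence
$\gamma(G)\ge\hl^{-2\sum_jk_j}$. Finally, $H_j$ has at most
$(2/3)^jm\le(2/3)^jbn$ edges, so
\begin{align*}
\sum_jk_j\le b\sum_{j\ge0}\min\{1,(2/3)^jn\}
\le b\left(\lceil\log_{3/2}n\rceil+3\right)\le b\,(\log_{3/2}n+4).
\end{align*}
This proves the theorem.
\end{proof}

\section{Vertex subset Glauber dynamics}\label{sec:vertex}

Lemma~\ref{lem:gap} makes no reference to graphs, so it serves equally well when
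the states are sets of vertices. The {\em single site flip chain} on $G=(V,E)$ is
defined like the single bond flip chain, with $V$ in place of $E$ and with
weights $u(S)=w(G[S])$. Following~\cite{BK11}, call a positive graph function $w$
{\em vertex $\lambda$-multiplicative} if
\begin{align}\label{eqn:vmult}
\hl^{-|K|}\le\frac{w(G[V_1])\,w(G[V_2\cup K])}{w(G)}\le\hl^{|K|}
\end{align}
for every graph $G$ and every partition $(V_1,K,V_2)$ of its vertices with no
edge between $V_1$ and $V_2$. The next result is Theorem~6 of~\cite{BK11}, with
$3.42$ in place of~$4$.

\begin{theorem}
Let $G$ have $n$ vertices, and let $w$ be vertex $\lambda$-multiplicative. Then
the single site flip chain on $G$ has
\begin{align*}
\tau(\eps)=O\left(n^{2+3.42(\tw(G)+1)|\log\lambda|}\log(1/\eps)\right),
\end{align*}
where the implied constant depends only on $\lambda$ and $w(K_1)$.
\end{theorem}

\begin{proof}
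Put $b=\tw(G)+1$, and suppose first that $n\ge2$. Take a rooted binary tree
decomposition with bags of size at most $b$. By inserting nodes, we can arrange
that the root bag is empty, that a node with two children has the same bag as
both of them, and that the bag of an only child has at most one vertex outside
the bag of its parent.

Let $A_t$ be the set of vertices that occur in bags below $t$ but not in the bag
of $t$. Then $A_t=V$ at the root and $A_t=\emptyset$ at the leaves. If
$|A_t|\ge2$, then some child $s$ of $t$ has $|A_s|\ge|A_t|/2$. Walking down as in
Lemma~\ref{lem:cut}, we therefore find a node $t$ with $n/3<|A_t|\le2n/3$. Let
$V_1=A_t$, let $K$ be the bag of $t$, and let $V_2$ consist of the remaining
vertices. The vertices of $V_1$ occur only in bags below $t$, so none has a
neighbour in $V_2$.

Applying~\eqref{eqn:vmult} to each induced subgraph $G[S]$ verifies the
hypothesis of Lemma~\ref{lem:gap} for the partition $(V_1,V_2\cup K)$, with
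$a=\hl^b$. Pass to the induced subgraph on the part with the smaller gap, and
repeat. A single vertex remains after at most $\log_{3/2}n$ rounds, so for every
$n\ge1$ we have
\begin{align*}
\gamma(u)\ge\hl^{-2b\log_{3/2}n}\ge n^{-3.42b|\log\lambda|}.
\end{align*}

By~\eqref{eqn:vmult} with $|K|=1$ and $V_2=\emptyset$, one flip changes the
weight by a factor of at most $\hl\max\{w(K_1),1/w(K_1)\}$. Hence
$\ln(1/\pi_{\min})=O(n)$. The result follows from~\eqref{eqn:mix}, with $n$ and
$\gamma(u)$ in place of $m$ and $\gamma(G)$.
\end{proof}

\section{Conclusion}

Rapid mixing of subset Glauber dynamics on graphs of bounded tree-width follows
from two facts: an approximate product has approximately the spectral gap of its
worse factor, and such graphs have small balanced separations. The argument pays
a factor of up to $\hl^{2(\tw(G)+1)}$ at each of logarithmically many cuts, so
the tree-width still appears in the exponent of $n$. It does not settle the
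question, raised in~\cite{BK11}, of whether the mixing time can be bounded by a
function of the tree-width times a fixed polynomial in~$n$.

\begin{thebibliography}{99}

\bibitem{BKMP}
N.~Berger, C.~Kenyon, E.~Mossel and Y.~Peres.
Glauber dynamics on trees and hyperbolic graphs.
{\em Probab. Theory Related Fields}, 131:311--340, 2005.

\bibitem{BK11}
M.~Bordewich and R.~J. Kang.
Rapid mixing of subset Glauber dynamics on graphs of bounded tree-width.
arXiv:1102.3635, 2011.

\bibitem{BK14}
M.~Bordewich and R.~J. Kang.
Subset Glauber dynamics on graphs, hypergraphs and matroids of bounded tree-width.
{\em Electron. J. Combin.}, 21(4):P4.19, 2014.

\bibitem{Chen}
Z.~Chen.
Combinatorial approach for factorization of variance and entropy in spin systems.
arXiv:2307.08212, 2023.

\bibitem{EF}
D.~Eppstein and D.~Frishberg.
Rapid mixing for the hardcore Glauber dynamics and other Markov chains in
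bounded-treewidth graphs.
arXiv:2111.03898, 2021.

\bibitem{GS}
Q.~Ge and D.~\v{S}tefankovi\v{c}.
A graph polynomial for independent sets of bipartite graphs.
arXiv:0911.4732, 2009.

\bibitem{Hei}
M.~Heinrich.
Glauber dynamics for colourings of chordal graphs and graphs of bounded treewidth.
arXiv:2010.16158, 2020.

\bibitem{HS}
R.~Holley and D.~Stroock.
Logarithmic Sobolev inequalities and stochastic Ising models.
{\em J. Statist. Phys.}, 46:1159--1194, 1987.

\bibitem{LP}
D.~A. Levin and Y.~Peres.
{\em Markov Chains and Mixing Times}, second edition.
American Mathematical Society, 2017.

\bibitem{MS}
E.~Mossel and A.~Sly.
Rapid mixing of Gibbs sampling on graphs that are sparse on average.
arXiv:0704.3603, 2007.

\bibitem{RS}
N.~Robertson and P.~D. Seymour.
Graph minors. II. Algorithmic aspects of tree-width.
{\em J. Algorithms}, 7:309--322, 1986.

\end{thebibliography}

\end{document}
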